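\documentclass[11pt]{article}
\usepackage[hscale=0.72,centering]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\barphi}{\overline{\Phi}}
\newcommand{\tW}{\widetilde W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\textbf{Sharp Approximation and Loop Counts\\ for the Brownian Conga Line}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Brownian Conga line, a planar Gaussian random walk pulls a chain of particles. We determine the exact size of the error in Banerjee's smooth approximation of this chain, for all particles and derivatives of all orders, and the exact range in which the approximation is valid. We then prove a law of large numbers and a central limit theorem for the number of loops, both for the smooth curve and for the entire discrete chain.
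\end{abstract}
\tableofcontents

\section{Introduction}
Picture a line of dancers in which the leader wanders at random and everybody else steps towards the person in front. Each dancer averages the motion of the previous one, so the line is jagged near its tip and smooth further back. Banerjee \cite{B} introduced the following model of this motion.

Fix $\alpha\in(0,1)$ and let $W$ be a standard planar Brownian motion. All particles start at the origin. The leader is $X_1(n)=W(n)$, and for $j,n\ge1$,
\[
X_{j+1}(n)=(1-\alpha)X_{j+1}(n-1)+\alpha X_j(n-1).
\]
Put $\beta=1-\alpha$, $\sigma=\sqrt{\alpha\beta}$ and $W^t_z=W(t)-W(t-z)$. The \textit{continuous Conga line} is
\[
u(x,t)=\int_0^tU(x,z)\,dW^t_z,\qquad U(x,z)=\barphi\Big(\frac{x-\alpha z}{\sigma\sqrt z}\Big).
\]
We know of no work on the model after \cite{B}. Two results of that paper are our starting point.
\begin{enumerate}
\item Its main approximation theorem \cite[Theorem 1]{B} says that for $\epsilon,\eta>0$, almost surely,
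\[
X_{k+1}(n)-u(k,n)=o(k^{-1/4+\eta})\quad\text{uniformly in }n^\epsilon\le k\le n,
\]
with a similar bound $o(k^{-3/4+\eta})$ for first derivatives. The paper closes by asking about the region nearer the tip, where the approximation should fail.
\item With high probability, the number of small loops of $u(\cdot,t)$ on $[\delta t,\alpha t]$ lies between $C\sqrt{t/\log t}$ and $C'\sqrt t$ \cite[Theorem 7]{B}.
\end{enumerate}
Our aim is to give the sharp form of both. The sections are organized as follows.

In Section \ref{s:discrete} we show that the error in the $r$-th derivative is $O(k^{-r/2-1/4}\sqrt{\log n})$ on the \textit{whole range} $1\le k\le n$, and we find the \textit{exact constants} (Theorem \ref{t:approx}). The positions of the particles $k\ge k_n$ are approximated in probability if and only if $k_n\to\infty$, and almost surely if and only if $k_n/(\log n)^2\to\infty$. No other coupling improves the exponent of the mean error. We also construct an analytic curve, close to $u$ in every derivative, that passes exactly through all the particles (Theorem \ref{t:interp}).

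In Section \ref{s:stat} we study the curve $\Gamma$ obtained by convolving planar Brownian motion with the normal density. We show that a perturbation of its velocity of size $\eta$ changes its local loop count with probability not much larger than $\eta$. We deduce a central limit theorem for its loops, with mean $\lambda>0$ and variance $\nu^2>0$ per unit time.

In Section \ref{s:loops} we show that, in the variable $2\sqrt{x/\beta}$, the Conga line is locally a small perturbation of a multiple of $\Gamma$. It follows (Theorem \ref{t:loops}) that the number $\mathcal N_n$ of loops of the \textit{entire discrete line} satisfies
\[
\frac{\mathcal N_n-\lambda S_n}{\sqrt{S_n}}\Rightarrow N(0,\nu^2),\qquad S_n=2\sqrt{\frac{\alpha n}{1-\alpha}} .
\]
The analogous statement holds for $u$, and the count of small loops in \cite{B} is asymptotic to a constant times $\sqrt t$.

Several of our tools have precedents. Forcing a loop by the support theorem is taken from \cite{B}. Counting topological features through their stability under perturbation follows Nazarov and Sodin \cite{NS}. Polynomial interpolation and B\'ezout's theorem were used to bound moments of zero counts by Gass and Stecconi \cite{GS}; see also \cite{AL}. Our proof that $\nu>0$ adapts the shift argument of Beliaev, McAuley and Muirhead \cite{BMM}. Central limit theorems are known for local quantities such as winding \cite{BF} and numbers of zeros \cite{AGLS}. They do not cover loops, since whether a self-intersection closes a loop depends on the whole arc in between.

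\medskip\noindent\textbf{Notation: }
\begin{enumerate}
\item[(i)] We identify $\mathbb R^2$ with $\mathbb C$. The standard normal density and tail are $\phi$ and $\barphi$, and $\{z\}$ is the fractional part of $z$. The $L^2$ norm is $\|\cdot\|$. Positive constants $C,c$ may change from line to line and depend only on fixed parameters such as $\alpha$ and $r$.
\item[(ii)] If $\zeta=\int f\,dW$ with $f$ real, we call $f$ the \textit{kernel} of $\zeta$. Then $P(|\zeta|>y\|f\|)=e^{-y^2/2}$. If a smooth process $\zeta(s)$ on a unit interval and its derivative have kernels of norm at most $m$, then
\begin{equation}\label{e:sup}
P\big(\sup|\zeta|>ym\big)\le4e^{-y^2/16}.
\end{equation}
This follows from $\sup|\zeta|\le\int|\zeta|+\int|\zeta'|$ and Jensen's inequality for $e^{x^2/4m^2}$.
\item[(iii)] A \textit{crossing} of a curve $\gamma$ is a pair $a<b$ with $\gamma(a)=\gamma(b)$. As in \cite{B}, it is a \textit{loop} if $\gamma$ is injective on $[a,b)$. Equivalently, $[a,b]$ is minimal under inclusion among crossings. Crossings are the zeros of $F_\gamma(a,b)=(\gamma(b)-\gamma(a))/(b-a)$ in $\{a<b\}$.
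\end{enumerate}

\section{The discrete Conga line}\label{s:discrete}
Write $Y_k(n)=X_{k+1}(n)$ and let $B_l\sim\operatorname{Bin}(l,\alpha)$. The recursion gives, as in \cite[Section 2]{B},
\[
Y_k(n)=\int_0^nP(B_{\lfloor z\rfloor}\ge k)\,dW^n_z .
\]
This formula also defines $Y_k=Y_0$ for $k<0$. Let $\Delta$ be the forward difference in $k$. Fix an integer $r\ge0$, put $\rho=r/2+1/4$, and define for $k\ge1$
\[
E_r(k,n)=\Delta^rY_k(n)-\partial_x^ru(k,n)=\int_0^ne_k(z)\,dW^n_z .
\]
Here $e_k(z)=\Delta^rP(B_{\lfloor z\rfloor}\ge k)-\partial_x^rU(k,z)$ for $z>0$, and $e_k(z)=0$ for $z\le0$. Direct integration gives
\begin{equation}\label{e:U}
\|\partial_x^jU(x,\cdot)\|\le C_jx^{1/4-j/2}\qquad(x\ge1,\ j\ge1).
\end{equation}

\subsection{The error kernel}
Define
\begin{gather*}
\psi_r(w,\vartheta)=\Big(\frac{1-r}2-\alpha\vartheta\Big)\phi^{(r)}(w)+\frac{1-2\alpha}6\phi^{(r+2)}(w),\\
c_r^2=\frac1{\alpha\beta^{2\rho}}\int_{\mathbb R}\int_0^1\psi_r(w,\vartheta)^2\,d\vartheta\,dw .
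\end{gather*}
For instance, $c_0^2=1/(6\sqrt{2\pi})$ when $\alpha=1/2$.

\begin{lem}\label{l:kernel}
Let $h=\sqrt{\beta k}$. As $k\to\infty$, in $L^2(dz)$,
\[
\Big\|e_k(z)-h^{-r-1}\psi_r\Big(\frac{k-\alpha z}h,\{z\}\Big)\Big\|=o(h^{-r-1/2}).
\]
Consequently $k^\rho\|e_k\|\to c_r>0$. Moreover $\inf_kk^\rho\|e_k\|>0$, and $c_r^*=\sup_kk^\rho\|e_k\|$ is finite.
\end{lem}
\pf Put $\varsigma=\sigma\sqrt l$ and $y=(k-\alpha l)/\varsigma$. The local Edgeworth expansion \cite[Chapter VII, Theorem 13]{P} states that for each $m$, uniformly in $k\in\mathbb Z$,
\[
P(B_l=k)=\varsigma^{-1}\phi(y)-\frac{1-2\alpha}6\varsigma^{-2}\phi'''(y)+\sum_{i=3}^m\varsigma^{-i}q_i(y)\phi(y)+o(\varsigma^{-m}),
\]
where the $q_i$ are polynomials. Take $m=r+4$. If $r\ge1$, apply $-\Delta^{r-1}$ and use Taylor's formula on the explicit terms. If $r=0$, sum from $k$ to $l$ and use the trapezoidal rule. In both cases
\[
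\Delta^rP(B_l\ge k)=\partial_x^rU(k,l)+\varsigma^{-r-1}\psi_r(y,0)+O(\varsigma^{-r-2}).
\]
For $l=\lfloor z\rfloor$, Taylor's formula in $z$ gives
\[
\partial_x^rU(k,l)-\partial_x^rU(k,z)=-\alpha\{z\}\varsigma^{-r-1}\phi^{(r)}(y)+O(\varsigma^{-r-2}).
\]
On the interval $|\alpha z-k|\le k^{3/5}$ we have $\varsigma=h(1+O(k^{-2/5}))$. So the difference in the statement is $O(h^{-r-1}k^{-2/5})$ there, and its norm on this interval is $o(h^{-r-1})$.

Outside this interval, Hoeffding's inequality gives
\[
|e_k(z)|\le C(1+z^{-r/2})e^{-c(k-\alpha z)^2/z}.
\]
Hence both terms of the difference have norm $O(e^{-ck^{1/5}})$ there. This proves the first claim. The limit of $k^\rho\|e_k\|$ follows by a Riemann sum over unit intervals in $z$. Finally, each $e_k$ is in $L^2$ by the same tail bound. It is nonzero because it is a step function minus a nonconstant continuous function.\qed

\subsection{Sharp approximation by a smooth process}
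Let
\[
M_n(K)=\frac1{\sqrt{\log n}}\max_{K\le k\le n}k^\rho|E_r(k,n)| .
\]
\begin{thm}\label{t:approx}
Fix $r\ge0$ and let $1\le k_n\le n$ be integers.
\begin{enumerate}
\item[(i)] Almost surely, $\limsup_nM_n(1)=\sqrt2\,c_r^*$.
\item[(ii)] Suppose that $k_n\to\infty$, that $k_n\le\alpha n/4$ for large $n$, and that $\log k_n/\log n\to\theta\in[0,1]$. Then almost surely
\[
\liminf_nM_n(k_n)=c_r,\qquad\limsup_nM_n(k_n)=c_r\sqrt{2-\theta}.
\]
\item[(iii)] Let $k_n$ be nondecreasing. Then $\max_{k_n\le k\le n}|E_r(k,n)|\to0$ in probability if and only if $k_n\to\infty$, and almost surely if and only if $k_n^{r+1/2}/\log n\to\infty$.
\item[(iv)] For all large $n$ there is $k=\alpha n+O(\sqrt n)$ such that, under every coupling of $X$ and $u$,
\[
\E|\Delta^rY_k(n)-\partial_x^ru(k,n)|\ge ck^{-\rho}.
\]
\end{enumerate}
\end{thm}
\pf Fix a small $\eps>0$. Consider a family of at most $4N^2$ kernels, and let $M$ be the largest modulus of their integrals against $W$. The Gaussian tail formula, the union bound and independence give two facts.
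\begin{itemize}
\item[(U)] Suppose the family has an $\eps$-net of at most $N^a$ elements, each of norm at most $m$. Then $M\le(m\sqrt{2a+2\eps}+3\eps)\sqrt{\log N}$, except with probability $N^{-\eps}+4N^{-5/2}$.
\item[(L)] Suppose at least $N^a$ of its members, with $a>\eps$, are within $\eps$ of disjointly supported kernels of norm at least $m$. Then $M\ge(m\sqrt{2a-2\eps}-3\eps)\sqrt{\log N}$, except with probability $e^{-N^\eps}+4N^{-5/2}$.
\end{itemize}
The Borel--Cantelli lemma applies to (U) along powers of two, and to (L) along all integers.

The kernel of $k^\rho E_r(k,n)$ with respect to $W$ is $f_{k,n}(v)=k^\rho e_k(n-v)$, $v>0$. By Lemma \ref{l:kernel}, for large $k$ it is within $\eps/3$ of
\[
\hat f_{p,h}(v)=\beta^{-\rho}h^{-1/2}\psi_r\Big(\frac{\alpha v-p}h,\{-v\}\Big),\qquad p=\alpha n-k,\quad h=\sqrt{\beta k}.
\]
For $h,h'\in[H,2H]$ we have $\|\hat f_{p,h}-\hat f_{p',h'}\|\le C(|p-p'|+|h-h'|)/H$. Sum over dyadic $H$, and put all kernels with bounded $k$ into the net. We find that $\{f_{k,n}:K\le k\le n\le2N\}$ contains an $\eps$-net of size $C_\eps N/\sqrt K$. For a single $n$, the family $\{f_{k,n}:K\le k\le n\}$ contains one of size $C_\eps\sqrt n$. Applying (U) and letting $\eps\to0$ gives the three upper bounds in (i) and (ii).

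By Lemma \ref{l:kernel} there is $R$ such that, for every $k$, the part of $k^\rho e_k$ outside $|\alpha z-k|\le R\sqrt k$ has norm at most $\eps$. So for large $N$, (L) applies to
\begin{itemize}
\item[(a)] $c_\eps N/\sqrt k$ kernels with one value of $k\le\alpha N/2$ and $n\in[N,2N]$, with $m=k^\rho\|e_k\|-\eps$;
\item[(b)] $c_\eps\sqrt N$ kernels with $n=N$ and $k\in[\alpha N/4,\alpha N/2]$, with $m=c_r-2\eps$.
\end{itemize}
Case (a) with $k$ fixed completes (i). Case (b) gives $\liminf M_n(k_n)\ge c_r$, which also settles the upper limit when $\theta=1$. For $\theta<1$, use (a) with $k=\lfloor N^{\theta+\eps}\rfloor$. This completes (ii).

For (iii), note that $P(|E_r(k,n)|>2c_r^*k^{-\rho}\sqrt{\log k})\le k^{-2}$. So $k_n\to\infty$ suffices for convergence in probability. It is necessary because, for fixed $k$, $\E|E_r(k,n)|^2\to2\|e_k\|^2>0$. The almost sure condition is sufficient by (i). If it fails, there is $A$ such that $k_{2N}^{2\rho}\le A\log N$ for infinitely many $N$. Apply (a) with $k=k_{2N}$. Almost surely, for all large such $N$, some $n\in[N,2N]$ has $|E_r(k,n)|\ge c/\sqrt A$. Since $k\ge k_n$, the maximum does not tend to zero.

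For (iv), let $\bar\psi_r=\int_0^1\psi_r\,d\vartheta$. This analytic function is nonzero because $1-r-\alpha\ne0$. So we can choose $w_0$ with $I=\int_{w_0}^\infty\barphi^{(r)}\bar\psi_r\ne0$. Let $k=\lfloor\alpha n+w_0\sigma\sqrt n\rfloor$ and $f=\partial_x^rU(k,\cdot)$. In $L^2(0,n)$, Lemma \ref{l:kernel} and the substitution $w=(k-\alpha z)/h$ give
\[
\|f\|=O(h^{1/2-r}),\qquad\langle f,e_k\rangle=\alpha^{-1}h^{-2r}(I+o(1)),\qquad\|e_k\|^2=O(h^{-2r-1}).
\]
Hence $\big|\|f+e_k\|-\|f\|\big|\ge ch^{-r-1/2}$. Up to the factor $\sqrt{\pi/2}$, the left side equals $\big|\E|\Delta^rY_k(n)|-\E|\partial_x^ru(k,n)|\big|$, which does not depend on the coupling.\qed

\subsection{A smooth curve through the particles}
Let $Y(x,n)$, $0\le x\le n$, be the linear interpolation of the points $Y_k(n)$. This polygon runs from the tip to the origin. The next result sharpens \cite[Theorem 4]{B} and extends it from $[\delta n,\alpha n]$ to $[1,n]$.

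\begin{thm}\label{t:interp}
There is a process $u^\sharp(x,n)$, entire in $x$, with $u^\sharp(k,n)=X_{k+1}(n)$ for all $k\ge0$, that has the following property. For each $r\ge0$, almost surely, for all large $n$,
\[
|\partial_x^ru^\sharp(x,n)-\partial_x^ru(x,n)|\le Cx^{-\rho}\sqrt{\log n}\qquad(1\le x\le n).
\]
For $r=0,1$ the same bound holds with $Y$ in place of $u^\sharp$.
\end{thm}
\pf Use \eqref{e:sup}, \eqref{e:U}, Lemma \ref{l:kernel} with $r+1$ in place of $r$, and the Borel--Cantelli lemma. Almost surely, for large $n$, all $k\in\mathbb Z$ and all $x\in[1,n]$,
\[
|\Delta^{r+1}Y_k(n)|\le C(1+|k|)^{-\rho}\sqrt{\log n},\qquad|\partial_x^{r+1}u(x,n)|\le Cx^{-\rho}\sqrt{\log n}.
\]
With Theorem \ref{t:approx}(i), this gives $|\Delta^rY_{\lfloor x\rfloor}(n)-\partial_x^ru(x,n)|\le Cx^{-\rho}\sqrt{\log n}$, and the claim for $Y$ follows.

Choose a smooth, real, even function $\hat\chi$, compactly supported in $(-2\pi,2\pi)$, with $\sum_m\hat\chi(\omega+2\pi m)=1$. Its inverse Fourier transform $\chi$ is entire, equals $1$ at $0$, and vanishes at the other integers. Put $u^\sharp(x,n)=\sum_kY_k(n)\chi(x-k)$.

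Define the Schwartz function $\chi_r$ by $\hat\chi_r(\omega)=\hat\chi(\omega)(\ii\omega/(e^{\ii\omega}-1))^r$. Then $\Delta^r\chi_r=\chi^{(r)}$, and $\sum_k\chi_r(x-k)=1$ by Poisson summation. Summation by parts yields
\[
\partial_x^ru^\sharp(x,n)-\Delta^rY_{\lfloor x\rfloor}(n)=\sum_k\big(\Delta^rY_k(n)-\Delta^rY_{\lfloor x\rfloor}(n)\big)\chi_r(x-k).
\]
The bracket is at most $C(1+|x-k|)^{1+\rho}x^{-\rho}\sqrt{\log n}$ in modulus, and $\chi_r$ decays rapidly. This proves the theorem.\qed

\section{The stationary Conga line}\label{s:stat}
Let $\tW$ be a two-sided planar Brownian motion and $\phi_s(v)=\phi(s-v)$. Define
\[
G(s)=\int\phi_s\,d\tW,\qquad\Gamma(s)=\int_0^sG .
\]
The process $G$ is stationary. Let $\xi_j$ be the number of loops $(a,b)$ of $\Gamma$ with $a\in[j,j+1)$, and define $\xi_j(\gamma)$ in the same way for any curve $\gamma$.

\subsection{Crossings of Gaussian curves}
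By a \textit{Gaussian curve} we mean a piecewise smooth curve $\gamma$ whose velocity $\gamma'(s)$ has a nonzero kernel $g_s\ge0$. Its \textit{turning} $T(J)$ on an interval $J$ is the length of the path $g_s/\|g_s\|$, $s\in J$, on the unit sphere of $L^2$, each jump being counted by its angle. Let $f=f(a,b)$ be the kernel of $F_\gamma(a,b)$. Let $V=\|f\wedge\partial_af\wedge\partial_bf\|$ be the volume spanned by $f$ and its partial derivatives.

\begin{lem}\label{l:rice}
Let $\gamma$ be a Gaussian curve.
\begin{enumerate}
\item[(i)] For $0<y\le\infty$, the expected number of crossings in a Borel set $D$ at which $|\det DF_\gamma|<y$ is at most
\[
\frac1{2\pi}\int_D\min\Big\{\frac V{\|f\|^3},\frac{y^2}{V\|f\|}\Big\}\,da\,db .
\]
\item[(ii)] The expected number of crossings within an interval of turning $T$ is at most $T^2(1+T)^3$.
\end{enumerate}
\end{lem}
\pf (i) Almost surely, no crossing involves an end point of a smooth piece. The Rice formula \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW} applies to smooth Gaussian fields with nondegenerate values. It expresses the expectation as the integral over $D$ of
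\[
\frac1{2\pi\|f\|^2}\,\E\big[\,|\det DF_\gamma|\,\mathbf 1_{\{|\det DF_\gamma|<y\}}\,\big|\,F_\gamma=0\big].
\]
Given $F_\gamma=0$, the determinant is distributed as $V/\|f\|$ times the determinant of a standard $2\times2$ Gaussian matrix. The latter has density $e^{-|x|}/2$, and (i) follows.

(ii) Parametrize so that $\|g_s\|=1$, and put $H=\int_a^bg_s\,ds$. Then $V/\|f\|^3=\|H\wedge g_a\wedge g_b\|/\|H\|^3$. Cut $(a,b)$ into at most $1+T$ open intervals of turning at most $1$, and take $s$ in the longest one. Since all kernels are nonnegative,
\[
\|H\|\ge\langle H,g_s\rangle\ge\frac{b-a}{2(1+T)}.
\]
Regard the turning as a measure. For almost all $a,b$,
\[
\|H\wedge g_a\wedge g_b\|\le\int_a^b\|g_s-g_a\|\,\|g_b-g_s\|\,ds\le\iint_{a<p<q<b}(q-p)\,T(dp)\,T(dq).
\]
Now apply (i) with $y=\infty$, and use $\int_{a<p}\int_{b>q}(b-a)^{-3}\,db\,da=1/(2(q-p))$.\qed

\noindent\textbf{Note: }The integral in (ii) is a Hilbert space version of the average crossing number \cite{FHW}. Related bounds for space curves, in terms of curvature, appear in \cite{BS,vBB}.

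\subsection{Basic estimates}
From now on $L$ is a large integer and $I_L=[-1,L+1]$. Square brackets denote divided differences, with repeated nodes allowed. We write $F(a,b)=\Gamma[a,b]$, which is smooth and symmetric on the whole plane.

\begin{lem}\label{l:nondeg}
Let $x_0,\dots,x_3\in I_L$, and let $f_i$ be the kernel of $\Gamma[x_0,\dots,x_i]$ for $i=1,2,3$. Then $\|f_i\|\le1$, and $\|\sum y_if_i\|\ge L^{-3}|y|$ for all $y\in\mathbb R^3$.
\end{lem}
\pf First, $\|f_i\|\le\|\phi^{(i-1)}\|/i!\le1$. Let $p_i(s)=\prod_{j<i}(s-x_j)$ and $w_i=(p_i'-p_i'''/2)\mathbf 1_{[-3L,3L]}$. Since $\phi*(p_i'-p_i'''/2)=p_i'$, the function $\phi*w_i-p_i'$ and its first two derivatives are $O(e^{-L})$ on $I_L$. Thus
\[
\langle f_j,w_i\rangle=p_i[x_0,\dots,x_j]+O(e^{-L})=\delta_{ij}+O(e^{-L}).
\]
Pair $\sum y_if_i$ with $\sum y_iw_i$ and use $\|w_i\|\le CL^{5/2}$.\qed

Let $\upsilon(s)=1+2e^{2\pi\ii s}$. A curve with velocity $\upsilon$ crosses itself transversally at the times $\frac12\pm\tau$, where $\tau\in(\frac14,\frac12)$ solves $\pi\tau=\sin2\pi\tau$. Transversal crossings survive uniformly small perturbations. So there is $\eps_0>0$ such that
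\begin{equation}\label{e:force}
|\gamma'-\upsilon|\le\eps_0\text{ a.e.\ on }[0,1]\quad\Longrightarrow\quad\gamma\text{ has a crossing inside }(0,1).
\end{equation}
Let $\mathcal B$ be the event that the following three conditions hold.
\begin{itemize}
\item[(B1)] $|G|,|G'|,|G''|\le L$ on $I_L$.
\item[(B2)] Some polynomial of degree less than $100L^2$ is within $e^{-L}$ of $G$ on $I_L$.
\item[(B3)] $|G-\upsilon|\le\eps_0/2$ on $[i,i+1]$ for some integer $1\le i\le L-1$.
\end{itemize}

\begin{lem}\label{l:B}
$P(\mathcal B^c)\le Ce^{-c\sqrt L}$.
\end{lem}
\pf For (B1), use \eqref{e:sup}. For (B2), take the Taylor polynomial at $0$. As $\|\phi^{(i)}\|^2\le i!$, the expected supremum of the remainder is at most $2\sum_{i\ge100L^2}(2L)^i/\sqrt{i!}\le Ce^{-100L^2}$. Markov's inequality applies.

For (B3), note that $\upsilon$ is the convolution of $\phi$ with a bounded function. So on $[0,1]$ it is a uniform limit of functions $\phi*w$ with $w\in L^2$, and therefore lies in the support of $G$. Hence $p=P(\sup_{[0,1]}|G-\upsilon|<\eps_0/8)>0$.

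Let $R=\lfloor\sqrt L\rfloor$ and $G_i(s)=\int_{i-R}^{i+R}\phi_s\,d\tW$. By \eqref{e:sup}, $|G-G_i|\le\eps_0/8$ on $[i,i+1]$ except with probability $Ce^{-R}$. The events $\{|G_i-\upsilon|\le\eps_0/4\text{ on }[i,i+1]\}$, for $i=3R,6R,\dots$, are independent and have probability at least $p/2$. At least $c\sqrt L$ of these indices are less than $L$, and the bound follows.\qed

\subsection{Stability of loops}
Throughout this subsection,
\[
e^{-L}\le\eta\le L^{-4},\qquad\kappa=(\eta L^3)^{1/2},\qquad\mathcal T=\{0\le a\le b\le L\}.
\]
An \textit{$\eta$-perturbation} is a Lipschitz curve $\gamma$ with $|\gamma'-G|\le\eta$ a.e.\ on $I_L$. For such a curve, and $a<b$ in $I_L$,
\begin{equation}\label{e:pert}
|F_\gamma-F|\le\eta,\qquad|\partial_a(F_\gamma-F)|,\ |\partial_b(F_\gamma-F)|\le\frac{2\eta}{b-a}\quad\text{a.e.}
\end{equation}
On $\mathcal B$, we have $\|DF\|\le L$, and $DF$ is $L$-Lipschitz on $I_L^2$. Also on $\mathcal B$, by (B3) and \eqref{e:force},
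\begin{equation}\label{e:end}
\text{every loop of an $\eta$-perturbation that starts before $1$ ends before $L$.}
\end{equation}
Call $q\in\mathcal T$ \textit{regular} if the smallest singular value of $DF(q)$ is at least $\kappa$.

\begin{lem}\label{l:cont}
On $\mathcal B$, let $q=(a,b)$ be regular with $|F(q)|\le\eta$. Then $b-a\ge\kappa/L$, and each $\eta$-perturbation $\gamma$ has exactly one crossing within distance $\kappa/L^2$ of $q$. This crossing is within $\kappa/(8L^2)$ of $q$ and depends continuously on $\gamma$.

Moreover, on $\mathcal B$ each $\eta$-perturbation has at most $10^4L^4$ regular crossings.
\end{lem}
\pf On the diagonal $\partial_aF=\partial_bF$, so $DF$ is singular there. Hence $b-a\ge\kappa/L$. On the closed disc of radius $\kappa/L^2$ about $q$ we have $\|DF-DF(q)\|\le\kappa/4$. By \eqref{e:pert}, $F_\gamma-F$ is Lipschitz on this disc with constant $8\eta L/\kappa\le\kappa/4$. So the map $p\mapsto p-DF(q)^{-1}F_\gamma(p)$ is a $\frac12$-contraction there. It moves $q$ by at most $2\eta/\kappa=2\kappa/L^3$. The contraction principle gives the first part.

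By (B2), some $\eta$-perturbation $\Pi$ is a polynomial of degree at most $100L^2$. The first part assigns to each regular crossing $q$ of $\gamma$ a zero of $F_\Pi$. This zero is nondegenerate, since $\|DF_\Pi-DF(q)\|\le\kappa/2$ on the disc. Two crossings assigned to the same zero are within $\kappa/(4L^2)$ of each other, so they coincide by uniqueness. By B\'ezout's theorem, $F_\Pi$ has at most $(100L^2)^2$ nondegenerate zeros.\qed

Let $\mathcal U$ be the event that at least one of the following occurs.
\begin{itemize}
\item[(U1)] $|F(q)|\le\eta$ at some $q\in\mathcal T$ that is not regular.
\item[(U2)] $|F(a,b)|\le\eta$ and $|F(b,c)|\le\eta$ for some $0\le a\le b\le c\le L$.
\item[(U3)] $|F(a,b)|\le\eta$ for some $a\in\{0,1,L\}$ and $b\in[0,L]$.
\end{itemize}

\begin{lem}\label{l:stab}
We have $P(\mathcal B\cap\mathcal U)\le L^C\eta$. On $\mathcal B\setminus\mathcal U$, every $\eta$-perturbation satisfies $\xi_0(\gamma)=\xi_0\le10^4L^4$.
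\end{lem}
\pf We work on $\mathcal B$. Factors $\log(1/\eta)\le L$ are absorbed in $L^C$.

Suppose (U1) occurs, and let $e$ be a unit vector with $|DF(q)e|<\kappa$. Consider the rectangle centred at $q$, with half-sides $\kappa$ along $e$ and $\kappa^2$ across $e$. On it, Taylor's formula gives
\begin{equation}\label{e:rect}
|F|\le4L\kappa^2,\qquad|\det DF|\le3L^2\kappa .
\end{equation}
At a fixed point $(a,b)$,
\[
\det DF=(b-a)\det\big(\Gamma[a,b,a],\Gamma[a,b,a,b]\big).
\]
By Lemma \ref{l:nondeg}, each of $F$, $\Gamma[a,b,a]$, $\Gamma[a,b,a,b]$ is, given the preceding ones, an isotropic Gaussian with standard deviation at least $L^{-3}$. In particular $\E\big(|\Gamma[a,b,a]|^{-1}\,\big|\,F\big)\le CL^3$. Conditioning successively, \eqref{e:rect} has probability at most $L^C\kappa^4\min(1,\kappa/|b-a|)$. So the subset of $I_L^2$ where \eqref{e:rect} holds has expected area at most $L^C\kappa^5$. The rectangle has area $4\kappa^3$. By Markov's inequality, (U1) has probability at most $L^C\kappa^2$, which is of the required form.

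Suppose (U2) occurs. Then $|F(a,b)|,|F(b,c)|\le2L\eta$ on a set of ordered triples in $I_L^3$ of volume at least $\eta^3$. We have $F(b,c)-F(a,b)=(c-a)\Gamma[a,b,c]$. By Lemma \ref{l:nondeg}, a fixed triple lies in this set with probability at most $L^C\eta^2\min(1,\eta^2/(c-a)^2)$. So its expected volume is at most
\[
L^C\eta^2\int_0^{L+2}\min(1,\eta^2/\tau^2)\,\tau\,d\tau\le L^{C'}\eta^4,
\]
and Markov's inequality applies again.

If (U3) occurs, then $|F|\le2L\eta$ at one of $CL/\eta$ fixed grid points. At each of them this has probability at most $L^C\eta^2$. This proves the first claim.

Now assume $\mathcal B\setminus\mathcal U$, and put $\gamma_\theta=\Gamma+\theta(\gamma-\Gamma)$ for $0\le\theta\le1$. At a crossing $(a,b)\in\mathcal T$ of $\gamma_\theta$ we have $|F|\le\eta$. So the crossing is regular, $b-a\ge\kappa/L$, $a\notin\{0,1\}$ and $b\ne L$. The set of pairs ($\theta$, crossing of $\gamma_\theta$ in $\mathcal T$) is therefore compact. By Lemma \ref{l:cont} it is locally a graph over $\theta$. Hence it consists of finitely many disjoint continuous paths $(a_i(\theta),b_i(\theta))$, $0\le\theta\le1$.

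An equality $a_i=a_j$ or $b_i=b_j$ with $i\ne j$ would give a triple point of $\gamma_\theta$, and so would imply (U2). Thus the inclusions among the intervals $[a_i,b_i]$ do not depend on $\theta$. Neither does the condition $a_i<1$. Since loops are the minimal intervals, \eqref{e:end} gives $\xi_0(\gamma)=\xi_0$. The bound $10^4L^4$ comes from Lemma \ref{l:cont}.\qed

For Gaussian perturbations we can also control the count on $\mathcal U$.

\begin{lem}\label{l:mean}
Let $\gamma$ be a Gaussian curve driven by $\tW$. Suppose that on $I_L$ we have $\|g_s-\phi_s\|\le\eta$, and $T(J)\le C\eta$ whenever $|J|\le2\eta$. Let $\mathcal A$ be the event that $\mathcal B$ holds and $\gamma$ is an $\eta$-perturbation. Then
\[
\E\big[\,|\xi_0(\gamma)-\xi_0|\,;\,\mathcal A\big]\le L^C\eta .
\]
\end{lem}
\pf Put $\tau=b-a$ and $\tau_0=L^4\kappa$. Let $D(\gamma)$ be the number of crossings of $\gamma$ in $\mathcal T$ with $\tau\le\tau_0$ or $|\det DF_\gamma|<L^2\kappa$. On $\mathcal A$, \eqref{e:pert} gives $\|DF_\gamma-DF\|\le\kappa$ when $\tau>\tau_0$. So all the other crossings in $\mathcal T$ are regular. By \eqref{e:end} and Lemmas \ref{l:cont} and \ref{l:stab}, on $\mathcal A$,
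\[
|\xi_0(\gamma)-\xi_0|\le10^4L^4\mathbf 1_{\mathcal U}+D(\gamma)+D(\Gamma).
\]
Since $\Gamma$ itself satisfies the hypotheses, it suffices to prove $\E D(\gamma)\le L^C\eta$.

Crossings with $\tau\le\eta$ lie within one of $CL/\eta$ intervals of length $2\eta$. By Lemma \ref{l:rice}(ii) they contribute at most $CL\eta$.

Let $\tau\ge\eta$. For $\Gamma$, Lemma \ref{l:nondeg} with nodes $a,b,a,b$ gives $\|f\|\ge L^{-3}$ and $L^{-9}\tau\le V\le\tau$. The bounds \eqref{e:pert} also hold for the norms of the kernels. So passing from $\Gamma$ to $\gamma$ changes $\|f\|$ by at most $\eta$, and $V$ by at most $CL\eta/\tau$. For $\gamma$ we obtain
\[
\|f\|\ge L^{-3}/2,\qquad V\le\tau+CL\eta/\tau,\qquad V\ge L^{-9}\tau/2\quad\text{if }\tau\ge\tau_0 .
\]
By Lemma \ref{l:rice}(i), the remaining contribution is at most
\[
L^C\int_\eta^{\tau_0}\Big(\tau+\frac\eta\tau\Big)d\tau+L^C\int_{\tau_0\le\tau\le L}\frac{\kappa^2}\tau\,d\tau\le L^{C'}\eta .
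\]
This proves the lemma.\qed

\subsection{A central limit theorem}
\begin{thm}\label{t:stat}
The variable $\xi_0$ has moments of all orders, and $\lambda=\E\xi_0>0$. The series $\nu^2=\sum_{j\in\mathbb Z}\operatorname{Cov}(\xi_0,\xi_j)$ converges absolutely, $\nu^2>0$, and
\[
n^{-1/2}\sum_{0\le j<n}(\xi_j-\lambda)\Rightarrow N(0,\nu^2).
\]
\end{thm}
\pf Take $\eta=e^{-L}$. By Lemmas \ref{l:B} and \ref{l:stab}, the event $\mathcal B\setminus\mathcal U$ fails with probability at most $Ce^{-c\sqrt L}$. Thus $P(\xi_0>10^4L^4)\le Ce^{-c\sqrt L}$, and all moments are finite. By Lemma \ref{l:rice}, $\Gamma$ has finitely many crossings in bounded intervals, so every crossing contains a loop. Then (B3) and \eqref{e:force} show that $\lambda>0$.

Let $\mathcal F_J$ be generated by the increments of $\tW$ on $J$. Resample the increments outside $[-3L,3L]$ to get a copy $\Gamma^*$ of $\Gamma$. By \eqref{e:sup}, it is an $e^{-L}$-perturbation except with probability $Ce^{-L}$. So $P(\xi_0(\Gamma^*)\ne\xi_0)\le Ce^{-c\sqrt L}$, and H\"older's inequality gives
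\begin{equation}\label{e:mix}
\big\|\xi_0-\E(\xi_0\mid\mathcal F_{[-d,d]})\big\|_{L^2(P)}\le Ce^{-c\sqrt d}.
\end{equation}
The $\xi_j$ are the shifts of a square integrable function of an i.i.d.\ sequence, namely the increments of $\tW$ on unit intervals. For such a sequence, summability in $d$ of the left side of \eqref{e:mix} implies absolute convergence of the covariance series, and the central limit theorem provided $\nu>0$ \cite[Theorem 21.1]{Bil}.

It remains to prove $\nu>0$. For a positive integer $M$, let
\[
\Xi=\sum_{j\in\mathbb Z}\big(\E(\xi_j\mid\mathcal F_{[0,M]})-\lambda\big),
\]
which converges in $L^2$ by \eqref{e:mix}. Project $\sum_{0\le j<nM}(\xi_j-\lambda)$ on the independent $\sigma$-fields $\mathcal F_{[iM,(i+1)M]}$, $0\le i<n$. Bessel's inequality gives, as $n\to\infty$, $\nu^2\ge\E\Xi^2/M$. So we need only show that $\Xi$ is not almost surely zero, for some $M$.

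Choose an integer $m\ge2\lambda+2$, and $A$ with $P(\sup_{[0,1]}|G|\le A\eps_0/2)\ge1/2$. Let $Q$ be the measure under which $\tW$ has drift
\[
\mu(v)=A\big(1+2e^{2\pi^2m^2}e^{2\pi\ii mv}\big)\mathbf 1_{[0,M]}(v).
\]
Its Cameron--Martin density is square integrable and $\mathcal F_{[0,M]}$-measurable, so $\E_Q\Xi=\sum_j(\E_Q\xi_j-\lambda)$. Under $Q$, the velocity has the law of $G+\phi*\mu$. Moreover, $\phi*\mu(s)$ differs from $A\upsilon(ms)\mathbf 1_{[0,M]}(s)$ by at most $Ce^{-d(s)^2/2}$, where $d(s)$ is the distance from $s$ to $\{0,M\}$. Here and below, constants do not depend on $M$. There are two cases when $d(j)$ exceeds a large constant.
\begin{itemize}
\item Suppose $j\in[0,M]$. With $Q$-probability at least $1/2$, the velocity is within $A\eps_0$ of $A\upsilon(ms)$ on $[j,j+1]$. By \eqref{e:force} and scaling, each of the $m$ periods then contains a loop. So $\E_Q\xi_j\ge\lambda+1$.
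\item Suppose $j\notin[0,M]$, and take $L=\lfloor d(j)/2\rfloor$. Adding $\phi*\mu$ to the velocity is an $e^{-L}$-perturbation on $j+I_L$. Lemma \ref{l:stab} and the Cauchy--Schwarz inequality give $\E_Q\xi_j\ge\lambda-Ce^{-c\sqrt{d(j)}}$.
\end{itemize}
For the boundedly many other $j$, use $\E_Q\xi_j\ge0$. We get $\E_Q\Xi\ge M-C$, which is positive for large $M$.\qed

\section{Analyzing the loops of the Conga line}\label{s:loops}
We now transfer Theorem \ref{t:stat} to the Conga line. Put
\[
x(s)=\frac{\beta s^2}4,\qquad s(x)=2\sqrt{x/\beta},\qquad z(v)=\frac{\beta v^2}{4\alpha},\qquad S=S_t=s(\alpha t),\qquad L=\lceil(\log t)^3\rceil .
\]
Note that $z(S)=t$. In this section $\gamma(s)$ denotes either $u(x(s),t)$ or, for integer $t$, the polygon $Y(x(s),t)$.

\subsection{Coupling with the stationary curve}
Define $\tW$ on $[0,S]$ by
\[
\int_0^tf(z)\,dW^t_z=-\int_0^Sf(z(v))\sqrt{z'(v)}\,d\tW_v\qquad(f\in L^2),
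\]
and extend it independently to a two-sided Brownian motion. Then $\gamma$ is a Gaussian curve. We write its velocity as $\gamma'(s)=\sqrt{z'(s)}\int\hat g_s\,d\tW$.

\begin{lem}\label{l:couple}
For $s(1)\le s\le S-L$ we have $\|\hat g_s-\phi_s\|\le C/s$. Except with probability $Cte^{-cL^2}$, we also have $|\int\hat g_s\,d\tW-G(s)|\le L/s$ for all such $s$.
\end{lem}
\pf For $u$, the change of variables gives
\begin{equation}\label{e:g}
\hat g_s(v)=\sqrt{\frac sv}\;\phi(y)\,\mathbf 1_{(0,S)}(v),\qquad y=\frac{s^2-v^2}{2v}=(s-v)+\frac{(s-v)^2}{2v}.
\end{equation}
First omit the restriction $v<S$. For $|v-s|\le s/2$, the mean value theorem bounds $\hat g_s-\phi_s$ and its $s$-derivative by $Cs^{-1}e^{-(s-v)^2/4}$. For all $v>0$ we have $|y|\ge|s-v|/2$, and for $v<s/2$ we have $y\ge3s^2/(8v)$. So the region $|v-s|>s/2$ contributes $Ce^{-cs^2}$ to the norms, and the restriction to $v<S$ costs $Ce^{-cL^2}$. Thus $\hat g_s-\phi_s$ and its $s$-derivative have norm at most $C/s$, and \eqref{e:sup} applies.

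For the polygon, consider the process $x\mapsto\Delta Y_k(t)-\partial_xu(x,t)$ on $[k,k+1]$. By Lemma \ref{l:kernel} with $r=1$ and \eqref{e:U}, this process and its derivative have kernels of norm at most $Ck^{-3/4}\le Cs^{-3/2}$. Multiply by $x'(s)/\sqrt{z'(s)}=C\sqrt s$ and use \eqref{e:sup} again.\qed

The coupling fails at the two ends of the line. There we use Lemma \ref{l:rice}(ii) together with the following bound.

\begin{lem}\label{l:turn}
For $s(1)\le s_1\le s_2\le S$, the turning of $\gamma$ on $[s_1,s_2]$ is at most $C(s_2-s_1+1/s_1)$. The turning of $Y(\cdot,n)$ on $[\alpha n,n]$ is at most $C\log n$.
\end{lem}
\pf For $u$, \eqref{e:g} gives $\|\partial_s\hat g_s\|\le C$, and the range $s-1\le v\le s$ gives $\|\hat g_s\|\ge c$. This proves the claim for $u$.

For the polygon, let $d_k(l)=P(B_l=k)$ for $0\le l<n$. The turning is the sum of the angles $\vartheta_k\le\pi/2$ between $d_k$ and $d_{k+1}$. Let $1\le k\le\alpha n+\sqrt n$. The local limit theorem gives $\|d_k\|\ge ck^{-1/4}$. Lemma \ref{l:kernel} with $r=2$ and \eqref{e:U} give $\|d_{k+1}-d_k\|\le Ck^{-3/4}$. So $\vartheta_k\le Ck^{-1/2}$, which proves the first claim.

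Let $\alpha n+\sqrt n<k\le n-2$. For $k\le l<n$,
\[
\frac{d_k(l-1)}{d_k(l)}=\frac{l-k}{\beta l}\le w:=\frac{n-k}{\beta n}<1 .
\]
Give $l$ the distribution proportional to $d_k(l)^2$, and put $J=n-1-l$. Then $J$ is stochastically dominated by a geometric variable with ratio $w^2$, so $\E J^2\le w^2/(1-w)^2$. The vector $d_{k+1}$ is proportional to $(l-k)d_k(l)$, and hence to $\big(1-\frac J{n-1-k}\big)d_k(l)$. Therefore
\[
\sin\vartheta_k\le\frac{(\E J^2)^{1/2}}{n-1-k}\le\frac{n-k}{(k-\alpha n)(n-1-k)}\le\frac2{k-\alpha n}.
\]
Summing the two bounds on $\vartheta_k$ proves the second claim.\qed

\subsection{The number of loops}
Following \cite{B}, the \textit{size} of a loop is the radius of the largest disc that it encloses. The constants $\lambda$ and $\nu$ below are those of Theorem \ref{t:stat}. They do not depend on $\alpha$.

\begin{thm}\label{t:loops}
There is a constant $C_1$ for which the following hold.
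\begin{enumerate}
\item[(i)] The number $\mathcal N_n$ of loops of the entire polygon $Y(\cdot,n)$ satisfies
\[
\E\mathcal N_n=2\lambda\sqrt{\frac{\alpha n}{1-\alpha}}+O\big((\log n)^{C_1}\big),\qquad\frac{\mathcal N_n-\lambda S_n}{\sqrt{S_n}}\Rightarrow N(0,\nu^2).
\]
\item[(ii)] Let $1\le x_1<x_2\le\alpha t$ depend on $t$, and suppose $\ell=s(x_2)-s(x_1)\ge(\log t)^{C_1}$. Let $\mathcal N$ be the number of loops of $u(\cdot,t)$, or of $Y(\cdot,t)$, within $[x_1,x_2]$. Then $(\mathcal N-\lambda\ell)/\sqrt\ell\Rightarrow N(0,\nu^2)$ as $t\to\infty$.
\item[(iii)] Let $0<\delta<\alpha$ and $r_t\to\infty$. Let $N^l_t$ be the number of loops of size at most $r_tt^{-1/4}$ of the scaled curve $t^{-1/2}u(tx,t)$, $\delta\le x\le\alpha$. Then, in probability,
\[
\frac{N^l_t}{\sqrt t}\to\frac{2\lambda(\sqrt\alpha-\sqrt\delta)}{\sqrt{1-\alpha}} .
\]
\end{enumerate}
\end{thm}
\pf For (ii), let $\mathcal J$ be the set of integers $j$ with $\max(L^7,s(x_1))\le j\le s(x_2)-3L$. For (i), take $L^7\le j\le S-3L$, and put $t=n$, $\ell=S$, $\mathcal N=\mathcal N_n$. In both cases $|\mathcal J|=\ell+O(L^7)$.

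Let $\Omega_t$ be the event that the uniform bound of Lemma \ref{l:couple} holds, and that $\mathcal B$ holds for $\Gamma(j+\cdot)$ for every $j\in\mathcal J$. By Lemmas \ref{l:B} and \ref{l:couple}, $P(\Omega_t^c)=O(t^{-3})$.

For $j\in\mathcal J$, put
\[
\eta_j=L^3/j\in[e^{-L},L^{-4}],\qquad\gamma_j(s)=\gamma(j+s)/\sqrt{z'(j)} .
\]
On $I_L$ we have $z'(j+s)/z'(j)=1+O(L/j)$. By Lemmas \ref{l:couple} and \ref{l:turn}, $\gamma_j$ satisfies the hypotheses of Lemma \ref{l:mean} relative to $\Gamma(j+\cdot)$, with $\eta=\eta_j$. On $\Omega_t$ its velocity is within $CL^2/j\le\eta_j$ of $G(j+\cdot)$. Hence
\begin{equation}\label{e:bulk}
\E\Big[\sum_{j\in\mathcal J}|\xi_j(\gamma)-\xi_j|\,;\,\Omega_t\Big]\le L^C\sum_{j\le S}\frac1j\le L^{C'} .
\end{equation}

On $\Omega_t$, by \eqref{e:end}, all the loops counted by $\sum_{\mathcal J}\xi_j(\gamma)$ are counted by $\mathcal N$. Any other loop counted by $\mathcal N$ lies within one of two pieces of the curve: the initial piece, up to $s=\min\mathcal J+L$, or the final piece, from $s=\max\mathcal J+1$. By Lemma \ref{l:turn}, each piece has turning $O(L^7)$. By Lemma \ref{l:rice}(ii), each has at most $L^C$ crossings on average. Therefore
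\[
\E\Big[\,\Big|\mathcal N-\sum_{j\in\mathcal J}\xi_j\Big|\,;\,\Omega_t\Big]\le L^C .
\]
If $C_1$ is large, both central limit theorems now follow from Theorem \ref{t:stat}. The kernels $d_0,\dots,d_{n-1}$ are linearly independent, so almost surely two edges of the polygon meet at most once. Thus $\mathcal N_n\le n^2$, and the estimate of $\E\mathcal N_n$ follows as well.

For (iii), take $x_1=\delta t$ and $x_2=\alpha t$. By (ii), it suffices to show that the number of loops of larger size is $o(\sqrt t)$ in probability. Let $i_j$ be the first integer $i>j$ with $|G-\upsilon|\le\eps_0/2$ on $[i,i+1]$, and put $Q_j=\int_j^{i_j+1}(|G|+1)$. The sequence $(\xi_j,Q_j)$ is stationary, and $Q_0<\infty$ almost surely by Lemma \ref{l:B}.

On $\Omega_t$, a loop of $\gamma$ starting in $[j,j+1)$, with $j\in\mathcal J$, ends before $i_j+1$. Its size on the scaled curve is at most its length, and so at most $t^{-1/2}\sqrt{z'(j)}\,Q_j\le Ct^{-1/4}Q_j$. By \eqref{e:bulk} and the bound for the end pieces, the expected number of larger loops on $\Omega_t$ is at most
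\[
C\sqrt t\;\E[\xi_0\,;\,Q_0>r_t/C]+L^C=o(\sqrt t).
\]
This completes the proof.\qed

\noindent\textbf{Note: }With $r_t=2R(\log t)^{1/4}$, $N^l_t$ is the count in \cite[Theorem 7]{B}. The upper bound there is deduced by comparing loops with critical points of one coordinate. That comparison holds for loops with disjoint parameter intervals, but loops may overlap. For small $\eps$, the curve $(1+\eps\sin((m+\frac12)s))e^{\ii s}$, $0\le s\le4\pi$, has $2m+2$ loops, while its real part has at most five critical points. Our proof does not use the comparison, and it counts overlapping loops.

\bigskip\noindent\textbf{Conclusion}\\
The error of the smooth approximation and its range of validity are now known exactly, and so are the order and the limiting fluctuations of the number of loops. Two questions about loops remain. We have no closed form for $\lambda$ or $\nu$. Also, we have proved $\mathcal N_n/S_n\to\lambda$ in probability, but not almost surely. Freezing in the intermediate regime, raised in \cite{B}, is not treated here.

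\end{document}
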